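\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\pl}{\partial}

\title{A generic algebraization theorem for planar webs of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blaschke claimed in 1933 that every planar $5$-web of maximal rank is algebraizable. Bol found a counterexample, and exceptional $d$-webs are now known for every $d\geq5$. We prove that the claim is nevertheless true, for every $d\geq 5$, in a Zariski neighbourhood of the web dual to a plane curve with mild singularities. This covers all reduced curves with only double points, and all irreducible curves whose other singular points are ordinary and of multiplicity at most $d/2$.

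It follows that exceptional webs cannot degenerate to such a curve, and that the algebraizable webs form an irreducible component of the variety of jets of webs of maximal rank.
\end{abstract}

\maketitle

\section{Introduction}

We work with germs at the origin of $\C^2$. They are analytic, unless we call them formal. A \emph{$d$-web} $\T(u_1,\dots,u_d)$ consists of the level curves of $d$ functions whose differentials at the origin are pairwise independent. Two webs are \emph{equivalent} if a local diffeomorphism maps one onto the other.

We number the foliations and choose the coordinates $(x,y)$ so that no leaf is vertical. The $i$-th foliation then has an equation $dy=p_i(x,y)\,dx$, and the $p_i(0)$ are distinct. The $N$-jets of the slopes $p_1,\dots,p_d$ form a Zariski open subset $J^N$ of an affine space.

An \emph{abelian relation} is an identity $\sum_i\phi_i(u_i)\,du_i=0$. The dimension of the space of abelian relations is the \emph{rank}. By Bol's inequality it is at most
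$$\rho(d)=\tfrac12(d-1)(d-2),$$
and the web has \emph{maximal rank} when equality holds.

Let $(p,q)$ be the coordinates of the line $y=px+q$ in the dual plane. Let $C=\{F(p,q)=0\}$ be a reduced projective curve of degree $d$, such that $F(p,0)$ has $d$ distinct roots. The lines which are points of $C$ are the leaves of the \emph{algebraic web} $\T_C$, whose slopes are the roots of $F(p,y-px)$. Two classical theorems describe these webs.

\begin{theorem}[Abel; see \cite{BB}]\label{abel}
The web $\T_C$ has maximal rank. With $q_i=y-p_ix$, its abelian relations are
$$\sum_i\frac{G(p_i,q_i)}{F_p(p_i,q_i)}\,dq_i=0,\qquad G\in\C[p,q],\quad\deg G\leq d-3.$$
\end{theorem}

\begin{theorem}[Blaschke--Howe; see \cite{BB}]\label{inverse}
A web of maximal rank whose leaves are straight lines is algebraic.
\end{theorem}

\begin{definition}
A web is \emph{algebraizable} if it is equivalent to some $\T_C$. It is \emph{exceptional} if it has maximal rank and is not algebraizable.
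\end{definition}

By a theorem of Lie there is no exceptional web for $d\leq4$. Blaschke \cite{Bl} claimed the same for $d=5$, and Bol \cite{Bo} refuted him. Chern and Griffiths \cite{CG} asked for the determination of all exceptional webs, and expected that there would be few.

Since then, Pirio and Tr\'epreau \cite{PT} have found a continuous family of exceptional $5$-webs. Mar\'in, Pereira and Pirio \cite{MPP} have given examples for every $d\geq5$. Pereira and Pirio \cite{PP1} have classified those on compact surfaces which consist of linear foliations and one further foliation. Fazoli and Pereira \cite{FP} have proved that abelian relations of global webs are Liouvillian. In dimension at least three, algebraization holds by the theorem of Tr\'epreau \cite{Tr}.

In the plane, the known algebraization theorems for $d\geq5$ prescribe the shape of the leaves. They must be lines, or geodesics of a projective connection \cite{He1}, \cite[Chapter 6]{PP2}. To our knowledge it was not known, for any $d\geq5$, whether the web of a generic curve can be deformed into exceptional webs. Such deformations do exist for special curves, as the family of \cite{PT} shows (Example \ref{ex}). We prove the following.

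\smallskip
\emph{For every $d\geq5$ there is a Zariski open subset of some $J^N$ on which maximal rank implies algebraizability. It contains the jets of the webs dual to all curves with mild singularities.}
\smallskip

The deformations considered are arbitrary deformations of germs. They are not assumed to be global or algebraic. We do not classify exceptional webs, and the problem of Chern and Griffiths remains open. What we determine is the set of all webs of maximal rank near the classical ones.

In \S2 we attach to a web of maximal rank a space of functions, which is the space of polynomials of degree at most $d-3$ when the web is algebraic. The results are stated in \S3, where we also prove their infinitesimal version. The main point is that an infinitesimal deformation, given near one point, continues analytically to the whole projective plane. In \S4 we pass to actual webs.

The space of functions in \S2 defines the Poincar\'e--Blaschke surface. It is the tool of \cite{Bl}, and was studied for all $d$ by Pirio \cite{Pi}. The prolongation used to construct it goes back to Pantazi \cite{Pa} and H\'enaut \cite{He2}. Propagating local data to the projective plane is the idea of the classical proofs of Theorem \ref{inverse}; see \cite{Gr}. The closest rigidity results that we know are those of Mar\'in and Pereira \cite{MP}. They concern global deformations of certain flat webs on $\PP^2$.

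\section{Remarks on the Poincar\'e--Blaschke surface}

From now on $d\geq5$ and $n=d-3$. We write $P_n$ for the space of polynomials in $(x,y)$ of degree at most $n$, so that $\dim P_n=\rho(d)$. We write $O=\C[[x,y]]$, and $\m$ for its maximal ideal. First integrals are normalized by $u_i(0,y)=y$.

\begin{definition}\label{adapted}
A subspace $U\subset O$ is \emph{adapted} to a formal web $\T(u_1,\dots,u_d)$ if:
\begin{enumerate}
\item[(a)] $O=U\oplus\m^{n+1}$;
\item[(b)] for each $i$, some element of $U\otimes\C[[t]]$ is the product of $(t-u_i)^n$ by a unit of $\C[[x,y,t]]$.
\end{enumerate}
\end{definition}

Thus each leaf is the $n$-fold zero set of an element of $U$. If $h$ is a unit and $\psi$ a formal diffeomorphism, then $h\cdot(U\circ\psi)$ is adapted to $\psi^*\T$.

Let $\R$ be the ring of polynomials in the Taylor coefficients of the slopes and in the $1/(p_i(0)-p_j(0))$.

\begin{lemma}\label{PB}
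There are $\rho(d)$ series $r_\alpha\in\R[[x,y]]$ with the following property. For every web of maximal rank they converge, and they form a basis of an adapted space $U$. For $\T_C$, this space is $hP_n$ for some convergent unit $h$.
\end{lemma}

\begin{proof}
Write the terms of an abelian relation as $a_i(dy-p_i\,dx)$. The conditions are
$$\pl_xa_i=-\pl_y(p_ia_i),\qquad\sum_ia_i=0,\qquad\sum_ip_ia_i=0.$$
Put $c_{ik}=\pl_y^ka_i$. By the first equation, $\pl_x^m\pl_y^{k-m}a_i$ equals $(-p_i)^mc_{ik}$ plus a linear combination of the $c_{ij}$ with $j<k$. Differentiating the other two equations $k$ times gives, for $0\leq m\leq k+1$,
\begin{equation}\label{vdm}
\sum_ip_i^m\,c_{ik}=\text{a linear combination of the $c_{ij}$ with $j<k$}.
\end{equation}
All the coefficients are polynomials in the slopes and their derivatives.

By Vandermonde's determinant, at any point $z$ near $0$ the $\rho(d)$ numbers
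$$c_{ik}(z),\qquad 0\leq k\leq n,\quad k+3\leq i\leq d,$$
determine all the $c_{ik}(z)$, hence the relation. For a web of maximal rank they are therefore linear coordinates on the space $A$ of relations. The same formulas express the Taylor coefficients of the $a_i$ at $0$ as linear forms in the coordinates at $0$, with coefficients in $\R$. So the matrix $M(z)$ which changes the coordinates at $0$ into those at $z$ has entries in $\R[[x,y]]$, and $M(0)$ is the identity.

Let $R(z)\in A$ be the relation whose coordinates at $z$ are zero, except for $c_{dn}(z)=1$. Let $r_\alpha(z)$ be its coordinates at $0$. They form a column of $M(z)^{-1}$, and we let $U$ be their span.

For the relation $R(z)$, formula \eqref{vdm} gives $c_{ik}(z)=0$ for $k<n$. It then gives $\sum_ip_i^mc_{in}(z)=0$ for $m\leq d-2$, so that no $c_{in}(z)$ vanishes. Hence the $i$-th function $\phi_i$ of $R(z)$ has the form
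$$k_i(z,t)=\gamma_i(z,t)\,(t-u_i(z))^n,$$
where $\gamma_i$ is a unit. Since $k_i$ depends linearly on $R(z)$, this proves (b).

To prove (a), we must show that the $\rho(d)$ derivatives of $R$ of order at most $n$ at $0$ are independent. Suppose that $Q(\pl)R(0)=0$, where $Q\neq0$ has degree $m\leq n$ and leading form $Q_m$. The coefficient of $t^{n-m}$ in $Q(\pl)k_i(0,t)$ is a nonzero multiple of $Q_m(du_i(0))$. So the binary form $Q_m$ has $d>m$ distinct zeros, which is impossible.

For $\T_C$ and a fixed $z=(x,y)$, take $G=(y-px-q)^n$ in Theorem \ref{abel}. This nonzero relation vanishes to order $n$ at $z$, so it is a multiple of $R(z)$. The coefficients of $G$, as a polynomial in $(p,q)$, span $P_n$. Hence $U=hP_n$.
\end{proof}

A space satisfying (a) can be written in a unique way as
$$U=(1+\varphi)P_n,\qquad\varphi\in\N:=\operatorname{Hom}(P_n,\m^{n+1}).$$
We have $\N=\prod_{w\geq1}\N_w$, where $\N_w$ is the finite-dimensional space of maps which raise degrees by exactly $w$. We call $w$ the \emph{weight}, and write $\varphi=\sum\varphi_w$.

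Let $\g_w$ be the space of operators $D=\alpha\pl_x+\beta\pl_y+\gamma$, where $\alpha,\beta,\gamma$ are homogeneous polynomials of degrees $w+1,w+1,w$. Define $\delta D\in\N_w$ by applying $D$ and deleting the terms of degree at most $n$. We fix complements:
$$\N_w=\delta\g_w\oplus\N'_w.$$
We say that $U$ is \emph{normal} if $\varphi_w\in\N_w'$ for all $w$.

\begin{lemma}\label{normal}
If $U$ satisfies {\rm(a)}, there are a unit $h$ and a formal diffeomorphism $\psi$, tangent to the identity, such that $h\cdot(U\circ\psi)$ is normal. They can be chosen so that the coefficients of $h$, of $\psi$ and of the new $\varphi$ are polynomials in those of $\varphi$, with $h=1$ and $\psi={\rm id}$ when $\varphi=0$.
\end{lemma}

\begin{proof}
For $D\in\g_w$, the operator $e^D$ has the form $f\mapsto h\cdot(f\circ\psi)$. Let $j:O\to P_n$ be the truncation. The space $e^DU$ corresponds to the map $\tilde\varphi$ given by
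$$1+\tilde\varphi=e^D(1+\varphi)\bigl(je^D(1+\varphi)\bigr)^{-1},$$
where the endomorphism inverted is unipotent. Thus $\tilde\varphi_v=\varphi_v$ for $v<w$, and $\tilde\varphi_w=\varphi_w+\delta D$. We can choose $D$, linearly in $\varphi_w$, so that $\tilde\varphi_w\in\N'_w$. Do this successively for $w=1,2,\dots$; each coefficient is modified only finitely many times.
\end{proof}

\section{Admissible curves and algebraization}

This section contains the main results. Its proofs do not use \S2.

\begin{definition}
A reduced plane curve $C$ of degree $d\geq5$ is \emph{admissible} if each of its points of multiplicity $\mu\geq3$ is ordinary, satisfies $\mu\leq d/2$, and lies on at most two lines contained in $C$.
\end{definition}

Here ordinary means that there are $\mu$ distinct tangents. No condition is imposed on double points. Smooth curves, nodal and cuspidal curves, and unions of lines in general position are admissible.

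\begin{theorem}\label{main}
For every $d\geq5$ there are an integer $N$ and a Zariski open set $\Omega\subset J^N$ such that:
\begin{enumerate}
\item $\Omega$ contains the $N$-jet of $\T_C$ for every admissible curve $C$ of degree $d$;
\item every $d$-web of maximal rank whose $N$-jet lies in $\Omega$ is algebraizable.
\end{enumerate}
\end{theorem}

The proof is completed in \S4. We first give two consequences, of which the first is immediate.

\begin{corollary}
Suppose that a sequence of exceptional $d$-webs converges to $\T_C$, in the sense that each Taylor coefficient of the slopes converges. Then $C$ is not admissible. In particular, it has a point of multiplicity at least three.
\end{corollary}

\begin{corollary}
Let $X$ and $Y$ be the Zariski closures in $J^N$ of the sets of jets of webs of maximal rank and of algebraizable webs, respectively. For all large $N$, $Y$ is an irreducible component of $X$.
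\end{corollary}

\begin{proof}
The polynomials $F$ of degree $d$, with the roots of $F(p,0)$ numbered, form an irreducible variety. So do the jets of diffeomorphisms. Hence $Y$ is irreducible. By Theorem \ref{main}, $X\cap\Omega=Y\cap\Omega$, and this set is not empty.
\end{proof}

\begin{example}\label{ex}
Some condition on $C$ is necessary. Let ${\rm sn}$ be a Jacobi elliptic function. By \cite[\S3]{PT}, the webs
$$\T\Bigl(x,\,y,\,x+y,\,x-y,\,\frac{{\rm sn}(\epsilon x)}{{\rm sn}(\epsilon y)}\Bigr),\qquad\epsilon\neq0,$$
are exceptional; a translation in $y$ turns the quotient into the product used there. Near a point where $xy(x^2-y^2)\neq0$, they converge to $\T(x,y,x+y,x-y,x/y)$ as $\epsilon\to0$. This web is dual to a quintic with a quadruple point.
\end{example}

We now state the infinitesimal version of Theorem \ref{main}. Let $\pi_1,\dots,\pi_d\in\C[[t]]$ have distinct constant terms. The lines $y=\pi_i(t)x+t$ form a formal web, with slopes $p_i(x,y)$. For $\T_C$, the $\pi_i$ are the solutions of $F(\pi(t),t)=0$. Put
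$$\ell=y-px-q,\qquad\ell_i=y-\pi_i(t)x-t.$$
The unknown is a polynomial $\sigma(x,y;p,q)$ of degree at most $n$ in $(p,q)$, with coefficients in $O$. The condition is
\begin{equation}\label{L}
\sigma(x,y;\pi_i(t),t)\in P_n\otimes\C[[t]]+\ell_i^{\,n-1}\,\C[[x,y,t]],\qquad i=1,\dots,d.
\end{equation}
It says that, along each leaf, $\sigma$ agrees to order $n-1$ with a polynomial of degree at most $n$. We shall see in \S4 that this is the linearized equation of adapted spaces.

We call $\sigma$ \emph{trivial} if $\sigma=\sigma_0+\ell^{n-1}\sigma_1$, where $\sigma_0\in P_n[p,q]$ has degree at most $n$ in $(p,q)$, and $\sigma_1\in O[p,q]$ has degree at most $1$. A trivial $\sigma$ satisfies \eqref{L} for every choice of the $\pi_i$.

\begin{theorem}\label{lin}
If $C$ is admissible, every solution of \eqref{L} is trivial.
\end{theorem}

We begin by writing \eqref{L} as a differential system. Only the class of $\sigma$ modulo $\ell^{n-1}$ matters. Using $\ell$ in place of $q$, we can write this class uniquely as
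$$\sigma\equiv\sum_{j=0}^{n-2}\ell^j\,s_{n-j}(x,y,p),\qquad\deg_ps_k\leq k.$$
Put $\tau_j(x,y,p)=(\pl_y^j\sigma)(x,y;p,y-px)$. This polynomial in $p$ has degree at most $n$. For $j\leq n-2$ we have
\begin{equation}\label{tri}
\tau_j=j!\,s_{n-j}+(\text{derivatives of the $s_k$ with $k>n-j$}),
\end{equation}
and Taylor's formula gives
\begin{equation}\label{taylor}
\sigma\equiv\sum_{j=0}^{n-2}\frac{\ell^j}{j!}\,\tau_j(x,y-\ell,p)\pmod{\ell^{n-1}}.
\end{equation}
Condition \eqref{L} means that $\tau_j$ is a polynomial of degree at most $n-j$ on each leaf. With $\nabla=\pl_x+p\,\pl_y$, it becomes
\begin{equation}\label{S}
(\nabla^{n+1-j}\tau_j)(x,y,p_i(x,y))=0,\qquad 0\leq j\leq n-2,\quad1\leq i\leq d.
\end{equation}

This system is projectively invariant. Let $z$ and $\xi$ be homogeneous coordinates on $\PP^2$ and on its dual, and let $S^k$ be the space of forms of degree $k$ in $\xi$. Multiplication by $(z\cdot\xi)^{n-1}$ gives an exact sequence of vector bundles on $\PP^2$:
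$$0\to\mathcal O(1)\otimes S^1\to\mathcal O(n)\otimes S^n\to V\to0.$$
In affine coordinates, the sections of $V$ are the classes of the $\sigma$. Since $H^1(\PP^2,\mathcal O(1))=0$, the global sections are the classes of the trivial $\sigma$.

A local holomorphic section of $V$ is called a \emph{solution} if the following holds at the regular points of the web: along each leaf $\xi$, it agrees modulo $(z\cdot\xi)^{n-1}$ with a form of degree $n$ in $z$. In any affine chart this is \eqref{S}. We write $z^\perp$ for the line of the dual plane formed by the lines through $z$.

\begin{lemma}\label{cont}
Suppose that all intersection multiplicities of $z^\perp$ with $C$ are at most $2$. Then $z$ has a neighbourhood $B$ such that every formal solution, at any point of $B$, is the Taylor series of a holomorphic solution on $B$.
\end{lemma}

\begin{proof}
Choose affine coordinates centred at $z$ such that the vertical line through $z$ is not a point of $C$. Near $z$, the polynomial $\Phi(p)=F(p,y-px)$ has degree $d$, and its roots at $z$ are at most double. Regular points are dense. So the solutions are characterized by the vanishing of the remainders of the $\nabla^{n+1-j}\tau_j$ on division by $\Phi$.

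Let $2\leq k\leq n$. By \eqref{tri}, the equation with $j=n-k$ expresses the remainder of $\nabla^{k+1}s_k$ linearly in terms of derivatives of $s_{k+1},\dots,s_n$. Its symbol at $z$, at a covector $(a,b)\neq0$, is
$$s(p)\longmapsto(a+pb)^{k+1}s(p)\bmod\Phi,\qquad\deg s\leq k.$$
If the image vanishes, then $s$ is divisible by a factor of $\Phi$ of degree at least $d-2$. Since $k\leq d-3$, we get $s=0$. Thus the symbol is injective at every nonzero complex covector.

By the Nullstellensatz, for $m$ large the rows of the symbol generate all row vectors of forms of degree $m$ in $(a,b)$. This remains true on a ball $B$ centred at $z$. So each derivative of order $m$ of $s_k$ is a linear combination, with coefficients holomorphic on $B$, of lower derivatives of $s_k$ and of derivatives of $s_{k+1},\dots,s_n$. By descending induction on $k$, we obtain a finite vector $v$ of derivatives of the $s_k$, including the $s_k$ themselves, which satisfies
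$$dv=\Theta v.$$
Here $\Theta$ is a matrix of holomorphic $1$-forms on $B$, independent of the solution.

Given a formal solution at $z'\in B$, integrate this linear equation along the segments issuing from $z'$, with initial value $v(z')$. The result is holomorphic on $B$. Its Taylor series at $z'$ is $v$, since the radial equation has only one formal solution with that initial value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin} when $C$ has only double points]
Only finitely many lines meet $C$ with multiplicity greater than $2$ at some point. They are among the linear components, the inflexional tangents, and the tangents at the double points. Let $\Sigma\subset\PP^2$ be the corresponding finite set.

By Lemma \ref{cont}, a formal solution converges and continues along every path in $\PP^2\setminus\Sigma$. This space is simply connected, so we get a section of $V$ over it. By Hartogs' theorem the section extends to $\PP^2$. Hence the solution is trivial.
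\end{proof}

A point of higher multiplicity of $C$ is a line of $\PP^2$ along which Lemma \ref{cont} does not apply. To cross that line we need an algebraic fact.

\begin{lemma}\label{wr}
Let $3\leq\mu\leq d/2$, and let $T(p,v)$ be a polynomial with $\deg_pT\leq\mu-3$ and $\deg_vT\leq n+1$. Suppose that $T(a_i,v)$ is divisible by $(v-a_i)^{n-1}$ for $\mu$ distinct numbers $a_i$. Then $T=0$.
\end{lemma}

\begin{proof}
Suppose $T\neq0$. If $T(a_i,\cdot)=0$, divide $T$ by $p-a_i$, discard $a_i$, and replace $\mu$ by $\mu-1$. So we may assume that no $T(a_i,\cdot)$ vanishes.

The polynomials $T(p,\cdot)$, $p\in\C$, span a space of dimension $m$, with $1\leq m\leq\mu-2$. Its Wronskian is nonzero and has degree at most $m(n+2-m)$. It vanishes at each $a_i$ to order at least $n-m$, which is positive. Therefore
$$(\mu-m)(n-m)\leq2m.$$
Since $\mu-m\geq2$, we get $n\leq2m\leq2\mu-4\leq n-1$, a contradiction.
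\end{proof}

\begin{lemma}\label{cross}
Let $C$ be admissible, and let the line $P\subset\PP^2$ be a point of $C$ of multiplicity $\mu\geq3$. All but finitely many points $z\in P$ have a neighbourhood $B$ such that every germ of solution at a point of $B\setminus P$ extends holomorphically to $B$.
\end{lemma}

\begin{proof}
Take $z$ such that $z^\perp$ is transverse to the branches of $C$ at $P$, and meets $C$ transversally at $d-\mu$ other points. This excludes finitely many $z$. Choose coordinates with $z=0$ and $P=\{y=0\}$, such that the line $x=0$ is not a point of $C$. The slopes are holomorphic near $0$, and can be numbered so that:
\begin{itemize}
\item for $i\leq\mu$, $p_i=y\lambda_i(x,y)$, and the $\lambda_i(0)$ are distinct;
\item for $i>\mu$, the $p_i(0)$ are distinct and nonzero.
\end{itemize}
Let $B$ be a small bidisc. By Lemma \ref{cont}, a solution $\sigma$ continues along all paths in $B\setminus P$. Put
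$$f_{ij}=\tau_j(x,y,p_i(x,y)),\qquad j\leq n-2.$$
This function is a polynomial of degree at most $n$ on each leaf of the $i$-th foliation. For $i>\mu$ these leaves cross $P$ transversally, so $f_{ij}$ extends holomorphically across $P$.

\smallskip
\emph{Step 1: $\sigma$ is single-valued.} Let $\tilde\sigma$ be the difference between $\sigma$ and its continuation around $P$. It is a solution. Say that it \emph{vanishes on the $i$-th foliation} if $\tilde f_{ij}=0$ for all $j$. This property is projectively invariant, and it holds for $i>\mu$.

Let $\Gamma$ be a component of $C$ of degree at least $2$. It meets $z^\perp$ outside $P$, so it carries a foliation $i>\mu$. Let $i'$ be another foliation carried by $\Gamma$. The monodromy group of a general line section of $\Gamma$ is the full symmetric group \cite[Chapter III, \S1]{ACGH}. Hence there is a path of regular points of the web, ending near a point $z'$, such that $z'^\perp$ is a general tangent of $\Gamma$ and the foliations $i$ and $i'$ come together at $z'$.

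Continue $\tilde\sigma$ along this path. By Lemma \ref{cont} it is holomorphic on a full neighbourhood of $z'$. A loop in that neighbourhood exchanges $i$ and $i'$. So $\tilde\sigma$ also vanishes on the foliation $i'$.

Thus $\tilde\sigma$ vanishes on all foliations, except perhaps those carried by linear components through $P$. There are at most two of these. Each $\tilde\tau_j$ has degree at most $d-3$ and at least $d-2$ roots, so it is zero. By \eqref{taylor}, $\tilde\sigma=0$.

\smallskip
\emph{Step 2: $\sigma$ is meromorphic.} Fix $j$ and write $f_i=f_{ij}$. Since $\deg_p\tau_j\leq d-2$, we have
$$\sum_i\frac{f_i}{\prod_{l\neq i}(p_i-p_l)}=0.$$
Multiply by $y^{\mu-1}$, and put $\theta=y\pl_y$. We obtain holomorphic units $e_i$ such that
$$\sum_{i\leq\mu}e_if_i\ \text{ is holomorphic},\qquad(\pl_x+\lambda_i\theta)^{n+1}f_i=0\quad(i\leq\mu).$$
Consider this as a system in the commuting derivations $\pl_x$ and $\theta$. A nonzero covector $(a,b)$ annuls at most one of the $a+\lambda_i(0)b$, so the symbol is injective.

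As in Lemma \ref{cont}, there is a finite vector $v$, formed of $1$, the $f_i$ and some of their derivatives, with $\theta v=Av$ and $A$ holomorphic near $0$. Gronwall's inequality bounds $v$ by a power of $1/|y|$. So the $f_i$ are meromorphic, with poles on $P$. By interpolation the same is true of the $\tau_j$, and by \eqref{taylor} of $\sigma$.

\smallskip
\emph{Step 3: $\sigma$ is holomorphic.} We compute modulo $\ell^{n-1}$, with polynomials in $(p,\ell)$ whose coefficients are functions of $(x,y)$ with poles on $P$. Since $y-\ell=px+q$, we have $F(p,q)=F_0F_1$, where
$$F_0=\prod_{i\leq\mu}\bigl(p-p_i(x,y-\ell)\bigr),\qquad F_1=e(x)\prod_{i>\mu}\bigl(p-p_i(x,y-\ell)\bigr),$$
and $e(0)\neq0$. The resultant of $F_0$ and $F_1$ is a holomorphic unit. So we can write uniquely
$$\sigma=\sigma'F_1+\sigma''F_0,\qquad\deg_p\sigma'<\mu,\quad\deg_p\sigma''<d-\mu.$$
By \eqref{taylor}, the values of $\sigma$ at the roots of $F_1$ are expressed by the $f_{ij}$ with $i>\mu$. Hence $\sigma''$ has holomorphic coefficients.

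Now expand in powers of $1/p$. The total degree of $\sigma$ in $(p,\ell)$ is at most $n$. That of $F$ is $d=n+3$, and its coefficient of $p^d$ is a unit. So $\sigma/F$ contains only monomials $\ell^jp^{-a}$ with $a\geq j+3$. It follows that in
\begin{equation}\label{frac}
\frac{\sigma'}{F_0}=\frac\sigma F-\frac{\sigma''}{F_1}=\sum_{a,j}c_{aj}(x,y)\,\ell^jp^{-a},
\end{equation}
the coefficient $c_{aj}$ is holomorphic whenever $a\leq j+2$.

Give $y,p,\ell$ the order $1$, and $x$ the order $0$. The initial part of $F_0$ is
$$F_0^*=\prod_{i\leq\mu}\bigl(p-\lambda_i(x,0)(y-\ell)\bigr),$$
of order $\mu$. That of $F_1$ is a unit depending only on $x$. Let $\nu$ be the lowest order which occurs in $\sigma'$, with $\nu=+\infty$ if $\sigma'=0$.

If $\nu\geq\mu-2$, all terms of \eqref{frac} have order at least $-2$. The $c_{aj}$ with $a\geq j+3$ are then holomorphic as well. So $\sigma'$ and $\sigma$ are holomorphic, and we are done.

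Suppose that $\nu\leq\mu-3$, and let $\sigma^*$ be the initial part of $\sigma'F_1$. Up to a unit in $x$, the initial part of \eqref{frac} is $\sigma^*/F_0^*$. It has order at most $-3$. The terms of \eqref{frac} with $a\leq j+2$ have order at least $-2$, so none of them occurs in it. Multiplying by $F_0^*$, we see that $\sigma^*$ has total degree at most $\mu-3$ in $(p,\ell)$, hence in $(p,q)$.

When $(p,q)$ lies on a branch of $C$ at $P$, the function $F_0$ vanishes identically in $(x,y)$. So $\sigma''F_0$ does not contribute to the equations \eqref{S} with $i\leq\mu$. The operator $\nabla$ preserves orders, and $\sigma\mapsto\tau_j$ lowers them by $j$. The initial parts of these equations are therefore
$$(\nabla^{n+1-j}\tau_j^*)\bigl(x,y,\,y\lambda_i(x,0)\bigr)=0,\qquad j\leq n-2,\quad i\leq\mu,$$
where $\tau_j^*$ is formed from $\sigma^*$. Fix $(x,y)$ with $y\neq0$, and put
$$T(p,v)=\bigl((\pl_x+v\pl_y)^{n+1}\sigma^*\bigr)\big|_{q=y-px}=\sum_{j=0}^{n+1}\binom{n+1}j(v-p)^j\,\nabla^{n+1-j}\tau_j^*.$$
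Lemma \ref{wr} applies, with $a_i=y\lambda_i(x,0)$, and gives $T=0$.

Thus $\sigma^*$ satisfies \eqref{S} for every curve, in particular for a smooth one. By the case of Theorem \ref{lin} already proved, its class is a global section of $V$. Replace $\sigma$ by the solution $\sigma-\sigma^*$. This subtracts from $\sigma'$ the remainder of $\sigma^*/F_1$ modulo $F_0$. That remainder has the same initial part as $\sigma'$, because $\deg_p\sigma^*<\mu$. So $\nu$ increases, and after finitely many steps we reach $\nu\geq\mu-2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{lin}]
Lemmas \ref{cont} and \ref{cross} together apply at all but finitely many points of $\PP^2$. We conclude as before, by simple connectedness and Hartogs' theorem.
\end{proof}

The next statement shows that Theorem \ref{lin} is sharp for $d=5$. For a quintic, all solutions of \eqref{L} are trivial if and only if there is no point of multiplicity at least three.

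\begin{proposition}
If $C$ has a point of multiplicity at least $d-2$, then \eqref{L} has a nontrivial solution.
\end{proposition}

\begin{proof}
Choose coordinates in which this point is the line at infinity, so that $\deg_qF\leq2$. Put $Y=y-px$. For each monomial $p^aq^b$ of $F$, let $m=\min(a,n+1)$ and write
$$x^{n+1}p^aq^b=p^{a-m}q^b\,x^{n+1-m}(y-Y)^m.$$
Expand in $Y$ and delete the powers $Y^j$ with $j\geq n-1$. Since $a-m+b\leq2$, what remains has degree at most $n$ in $(p,q)$. Summing over the monomials, we get
$$\sigma=x^{n+1}F+Y^{n-1}Q,$$
of degree at most $n$ in $(p,q)$, where $Q$ is a quadratic form in $(x,y)$.

On $C$ we have $\sigma=(\ell+q)^{n-1}Q$, so \eqref{L} holds. On a line which is not a point of $C$, the restriction of $\sigma$ has degree $n+1$ in $x$. So $\sigma$ is not trivial.
\end{proof}

We do not claim that these solutions come from actual webs. In particular, we do not know whether exceptional $5$-webs can degenerate to a quintic whose worst singularity is a triple point.

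\section{A system of equations for the adapted spaces of \S2}

In this section we prove Theorem \ref{main}. The equations for an adapted space vanish when $\varphi=0$. We can therefore regard them as a linear system in $\varphi$, with coefficients depending on $\varphi$ and on the web. We first need a finiteness statement which holds for all slopes. Put $w_0=2(n+1)^2$.

\begin{lemma}\label{par}
Let the $\pi_i$ be distinct constants. Let $\sigma$ be a solution of \eqref{L}, homogeneous of degree $n+w$ in $(x,y,q)$, with $w>w_0$. Then $\sigma$ is divisible by $\ell^{n-1}$.
\end{lemma}

\begin{proof}
Each $s_k$ is homogeneous of degree $k+w$ in $(x,y)$. We show by descending induction that $s_k=0$. Suppose that $s_{k+1},\dots,s_n$ vanish, and put $X_i=\pl_x+\pi_i\pl_y$. By \eqref{tri} and \eqref{S}, $X_i^{k+1}$ kills $s_k(x,y,\pi_i)$.

The coefficients of $s_k$ are linear combinations of any $k+1$ of these values. So they are killed by the operators
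$$G_l=\prod_{i\leq k+2,\ i\neq l}X_i^{k+1},\qquad l=1,\dots,k+2.$$
The binary forms $G_1$ and $G_2+\dots+G_{k+2}$ are coprime, of degree $(k+1)^2$. They generate all forms of degree at least $2(k+1)^2-1$. Since $k+w$ exceeds this number, $s_k=0$.
\end{proof}

We now write the equations. Let $\varphi\in\N$ and $\pi\in\C[[t]]$, and put $\ell_\pi=y-\pi(t)x-t$. Let $j_tf$ be the Taylor polynomial of degree $n$ of $f$ at the point $(0,t)$. The endomorphism $1+j_t\varphi$ of $P_n\otimes\C[[t]]$ is the identity modulo $t$. So
$$K=(1+\varphi)(1+j_t\varphi)^{-1}\,\ell_\pi^{\,n}$$
is the only element of $U\otimes\C[[t]]$ with $j_tK=\ell_\pi^{\,n}$.

Give the weight $w$ to the coefficients of $\varphi_w$, and to the coefficient of $t^w$ in $\pi$. The terms of $K$ of degree $n+w$ in $(x,y,t)$ then have coefficients which are homogeneous polynomials of weight $w$. The lowest term is $(y-\pi(0)x-t)^n$. Hence the equation $\pl_y^{n-1}K=0$ has a unique formal solution $y=\eta(x,t)$ through the origin. Put
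$$E_j(\varphi,\pi)=(\pl_y^jK)\bigl(x,\eta(x,t),t\bigr),\qquad0\leq j\leq n-2.$$
The terms of $E_j$ of degree $n-j+w$ have coefficients which are homogeneous polynomials of weight $w$.

\begin{lemma}\label{eqs}
\begin{enumerate}
\item Let $(1+\varphi)P_n$ be adapted to a formal web, and let $\pi_i(t)=p_i(0,t)$. Then all the $E_j(\varphi,\pi_i)$ vanish, and the leaves of the $i$-th foliation are the corresponding curves $y=\eta(x,t)$.
\item If $\varphi=0$, then $\eta=\pi(t)x+t$ and $E_j=0$, for every $\pi$.
\item If the differentials at $0$ of all the $E_j(\cdot,\pi_i)$ kill $\varphi$, then $\sigma=\varphi(\ell^n)$ satisfies \eqref{L}.
\item If $\varphi(\ell^n)$ is trivial, then $\varphi_w\in\delta\g_w$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y=\eta_i(x,t)$ be the leaf through $(0,t)$. The element given by Definition \ref{adapted}(b) is a unit times $(y-\eta_i)^n$. Its Taylor polynomial at $(0,t)$ is $\ell_i^{\,n}$ times a unit of $\C[[t]]$. So it equals $K$ up to that unit, and the assertions follow.

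(2) In this case $K=\ell_\pi^{\,n}$.

(3) The first variation of $K$ is $\sigma_i-j_t\sigma_i$, where $\sigma_i=\varphi(\ell_i^{\,n})$. The variation of $\eta$ does not contribute to that of $E_j$, because $\pl_y^{j+1}\ell_i^{\,n}$ vanishes on $\ell_i=0$ for $j\leq n-2$. So the hypothesis says that $\sigma_i-j_t\sigma_i$ is divisible by $\ell_i^{\,n-1}$.

(4) Any $\sigma_1\in O[p,q]$ of degree at most $1$ can be written $n(\beta-p\alpha)+\gamma\ell$, with $\alpha,\beta,\gamma\in O$. Then $\ell^{n-1}\sigma_1=D(\ell^n)$, where $D=\alpha\pl_x+\beta\pl_y+\gamma$. The coefficients of $\ell^n$ span $P_n$, so $\varphi-D$ maps $P_n$ into itself. Deleting the terms of degree at most $n$ gives $\varphi_w=\delta D_w$, where $D_w\in\g_w$ is the component of $D$ of weight $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{1. The linear system.} Write $\pi=(\pi_1,\dots,\pi_d)$. Let $\mathcal E_w(\varphi,\pi)$ be the finite vector of all the coefficients of weight $w$ of the $E_j(\varphi,\pi_i)$. It vanishes for $\varphi=0$, by Lemma \ref{eqs}(2). So we can write
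\begin{equation}\label{B}
\mathcal E_w(\varphi,\pi)=\sum_{v=1}^wB_{wv}(\varphi,\pi)\,\varphi_v,
\end{equation}
where $B_{wv}$ is a matrix of homogeneous polynomials of weight $w-v$. The matrices $B_{wv}(0,\pi)$ give the differential at $\varphi=0$.

The matrix $B_{ww}$ depends only on the $\pi_i(0)$. It is the differential, restricted to $\N_w$, for these constant slopes. By Lemmas \ref{par} and \ref{eqs}(3),(4), we obtain:
\begin{equation}\label{inj}
\text{if $w>w_0$ and the $\pi_i(0)$ are distinct, $B_{ww}$ is injective on $\N'_w$.}
\end{equation}

\emph{2. A nonzero minor.} Fix an admissible curve $C$, with branches $\pi^C$. For $M\geq w_0$, let $\mathcal B_M(\varphi,\pi)$ be the block triangular matrix $(B_{wv})_{v\leq w\leq M}$, acting on $\N'_1\oplus\dots\oplus\N'_M$. Let $Z_M$ be the kernel of $\mathcal B_M(0,\pi^C)$.

By \eqref{inj}, the truncations $Z_{M+1}\to Z_M$ are injective. They are therefore bijective for large $M$. If no $Z_M$ were zero, we would get a nonzero $\varphi\in\prod_w\N'_w$ killed by the differential of all the equations. By Lemma \ref{eqs}(3) and Theorem \ref{lin}, $\varphi(\ell^n)$ would be trivial. Then $\varphi_w\in\delta\g_w\cap\N'_w=0$ for all $w$, a contradiction.

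So $Z_M=0$ for some $M\geq w_0$. Choose a maximal minor $\Delta_1(\varphi,\pi)$ of $\mathcal B_M$ which does not vanish at $(0,\pi^C)$.

\smallskip
\emph{3. The minor as a function of the web.} Let $h$ be the unit attached to $\T_C$ by Lemma \ref{PB}. For any web $\T$ of maximal rank, the series $r_\alpha/h$ span an adapted space $U$ of convergent functions. The determinant $\Delta_0\in\R$ of their $n$-jets does not vanish at $\T$. The coefficients of the corresponding map $\varphi$ are given by fixed elements of $\R[1/\Delta_0]$.

Apply Lemma \ref{normal} to $U$, and transform $\T$ by the same formal diffeomorphism. We obtain a normal adapted space, with data $(\varphi,\pi)$ whose coefficients still lie in $\R[1/\Delta_0]$. The $\pi_i(0)$ are unchanged. For $\T=\T_C$, these data are $(0,\pi^C)$.

Substitute the data in $\Delta_1$ and clear denominators. We get a polynomial $\Delta_C$ on some $J^N$, which does not vanish at the jet of $\T_C$.

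\smallskip
\emph{4. Algebraization.} Let $\T$ have maximal rank, and suppose that $\Delta_C$ does not vanish at its jet. By Lemma \ref{eqs}(1), $\mathcal E_w(\varphi,\pi)=0$ for all $w$. Since $\mathcal B_M(\varphi,\pi)$ is injective, \eqref{B} gives $\varphi_1=\dots=\varphi_M=0$. Then \eqref{inj} gives $\varphi_w=0$ for all $w$, by induction.

By Lemma \ref{eqs}(1),(2), there are formal coordinates $(X,Y)$ in which the leaves of $\T$ are straight lines. Moreover, there is a formal unit $H$ such that
$$U=\{H\cdot Q(X,Y):\ Q\in P_n\}.$$
The series $H$, $HX$ and $HY$ belong to $U$, so they converge. Hence $X$ and $Y$ converge. By Theorem \ref{inverse}, $\T$ is algebraizable.

\smallskip
\emph{5. Uniformity.} The Taylor coefficients of the slopes of an algebraic web are regular functions on the variety of polynomials $F$ with numbered roots. So each condition $\Delta_C\neq0$ defines a Zariski open subset of that variety. These subsets cover the admissible curves, for every numbering. The variety is Noetherian, so finitely many of them suffice, say those of $C_1,\dots,C_m$. We take $N$ large enough for all the $\Delta_{C_l}$, and $\Omega=\bigcup_l\{\Delta_{C_l}\neq0\}$.
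\end{proof}

\end{document}
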